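# Riccati coverings, $\mathcal C^\infty$-structures and integrability by first-order equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathcal C^\infty$-structure reduces the integration of an involutive distribution of corank $k$ to $k$ completely integrable Pfaffian equations. For distributions with algebraic coefficients, we replace this sufficient condition by a necessary and sufficient one. Such a distribution can be integrated by finitely many successive first-order equations if and only if one canonical covering, determined by its variational equation, has an algebraic $\mathcal C^\infty$-structure. The covering is then defined by $s\le k/2$ uncoupled Riccati equations, and every other covering with such a structure factors through it. Hence, if any number of Pfaffian equations suffices, then $k+s\le\lfloor 3k/2\rfloor$ of them suffice. This bound on the length of the structure is attained for every $k$. We also show that a distribution with a Liouvillian $\mathcal C^\infty$-structure has an algebraic one, and we make the criterion explicit for second-order equations.

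## 1. Introduction

Most classical methods for an ordinary differential equation (ODE) split it into a sequence of first-order problems. Solvable symmetry algebras, and more generally the solvable structures of Basarab-Horwath [2], lead to quadratures. Building on the $\lambda$-symmetries of Muriel and Romero [3], Pan-Collantes, Ruiz, Muriel and Romero introduced the wider class of $\mathcal C^\infty$-structures [1]. They proved that such a structure reduces an involutive distribution of corank $k$ to $k$ completely integrable Pfaffian equations. The method was developed further in [4, 5, 6].

It is natural to ask whether this method reaches every distribution that can be integrated by first-order equations. The question requires a class of admissible coefficients, since smooth $\mathcal C^\infty$-structures always exist locally by the Frobenius Theorem. As in Singer's theorem on Liouvillian first integrals [7], we work with algebraic data.

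The answer is then negative. The equation $u''=xu+1$ is solved by a Riccati equation and quadratures, but we shall see that it has no algebraic, or even Liouvillian, $\mathcal C^\infty$-structure. Auxiliary equations are therefore unavoidable, and in principle they could be arbitrarily numerous and arbitrarily nonlinear.

In Section 3 we determine exactly which auxiliary equations are needed. The Galois group of the variational equation defines a canonical covering of the distribution, its *flag covering*. We prove that the distribution is integrable by first-order equations if and only if this covering has an algebraic $\mathcal C^\infty$-structure (Theorem 3.8). In that case the covering is given by $s\le k/2$ uncoupled Riccati equations, and $k+s$ is the least length of an algebraic $\mathcal C^\infty$-structure on any covering. The method of [1], with algebraic coefficients, is exactly the case $s=0$.

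Section 4 treats ODEs. It contains an explicit criterion in order two, and equations of every order $k$ for which $s=\lfloor k/2\rfloor$. Section 5 compares the results with earlier work.

## 2. Preliminaries

### 2.1. Basic conventions and notation

All fields contain $\mathbb C$, and $L^{\rm alg}$ denotes an algebraic closure of $L$. We write $\Omega_L$ for the Kähler differentials of $L$ over $\mathbb C$. If $L\subset L'$ and $W$ is an $L$-vector space, we put $L'W=L'\otimes_LW$. Recall that $L'\Omega_L\subset\Omega_{L'}$, with quotient $\Omega_{L'/L}$, and that $da\in L'\Omega_L$ if and only if $a$ is algebraic over $L$. A subspace $W\subset\Omega_L$ is *integrable* if $dW\subset W\wedge\Omega_L$.

Let $K=\mathbb C(x_1,\dots,x_n)^{\rm alg}$. We fix an involutive distribution $\mathcal Z$ with coefficients in $K$, of rank $r$ and corank $k=n-r$. After renumbering the variables, it has a basis $Z_1,\dots,Z_r$ with $Z_i(x_j)=\delta_{ij}$ for $i,j\le r$. These vector fields commute. The first integrals of $\mathcal Z$ in $K$ form an algebraically closed field $C$.

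### 2.2. Coverings and $\mathcal C^\infty$-structures

**Definition 2.1.** A *$\mathcal Z$-field* is an algebraically closed field $L\supset K$ with commuting derivations that extend $Z_1,\dots,Z_r$. Its *constants* are the elements killed by all the $Z_i$. It is a *covering* if its transcendence degree over $K$ is finite.

Thus a covering adds finitely many variables $w$, subject to a compatible algebraic system $Z_i(w)=f_i(x,w)$. For a $\mathcal Z$-field $L$, put
$$N_L=\{\omega\in\Omega_L:\ Z_i\,\lrcorner\,\omega=0\text{ for all }i\}.$$

**Definition 2.2.** Linearly independent forms $\omega_1,\dots,\omega_\ell\in N_L$ are a *triangular sequence* if the span of $\omega_1,\dots,\omega_j$ is integrable for each $j$. A *$\mathcal C^\infty$-structure* on a covering $L$ is a triangular basis of $N_L$. Its *length* is $k+\operatorname{trdeg}(L/K)$.

This is the $\mathcal C^\infty$-structure of 1-forms of [1], with algebraic coefficients and with the order reversed. By the main theorem of [1], a structure of length $\ell$ gives the integral manifolds through $\ell$ successive completely integrable Pfaffian equations. One solves $\omega_1\equiv0$, restricts $\omega_2$ to its integral manifolds, and so on. The same procedure applies to holomorphic data near a general point. The integral manifolds of a covering project onto those of $\mathcal Z$.

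**Lemma 2.3.** *If some $\mathcal Z$-field has a triangular sequence whose span contains $N_K$, then some covering with field of constants $C$ has a $\mathcal C^\infty$-structure.*

*Proof.* Let $M$ be a generically finite cover of $\mathbb C^n$ on which $\mathcal Z$ is rational. The sequence $\omega_1,\dots,\omega_\ell$ and the identities it satisfies are defined on a variety dominating $M$. Through a general point, take a subvariety $V$ of dimension $r+\ell$ on which $dx_1,\dots,dx_r,\omega_1,\dots,\omega_\ell$ restrict to a coframe. These forms span all the $dx_i$, so $V$ dominates $M$.

The vector fields on $V$ dual to $dx_1,\dots,dx_r$ annihilate $N_K$, so they lift the $Z_i$. They commute because their span is involutive. Hence $\mathbb C(V)^{\rm alg}$ is a covering with a $\mathcal C^\infty$-structure.

Suppose that it has a constant $c\notin K$. After a finite cover, $c$ is rational on $V$. The level hypersurface of $c$ through a general point is tangent to the $Z_i$, and it dominates $M$ because $c$ is transcendental over $K$. Restricting the forms and deleting the redundant one gives a shorter structure. This can be repeated only finitely many times. ∎

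### 2.3. The variational group and the flag covering

A *module* over a $\mathcal Z$-field is a vector space with commuting operators $Z_i$ that satisfy the Leibniz rule. An element killed by all of them is *horizontal*. Lie derivatives make $\Omega_L$ a module. By Cartan's formula, $N_L$ and its integrable subspaces are submodules.

The module $N_K$ is the adjoint variational equation of $\mathcal Z$ along its general integral manifold. Let $F$ be its Picard–Vessiot field and $G$ its Galois group, which we call the *variational group*. It is a linear algebraic group over $C$, and it is connected because $K$ is algebraically closed.

We use standard Picard–Vessiot theory [8, Chapter 1 and Appendix D], [9]. In particular, $\operatorname{trdeg}(F/K)=\dim G$, and $\operatorname{Lie}G$ is the algebra of $K$-derivations of $F$ that commute with the $Z_i$.

**Definition 2.4.** Let $B$ be a Borel subgroup of $G$. The *flag covering* of $\mathcal Z$ is $K^\flat=(F^B)^{\rm alg}$. We put
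$$s=\operatorname{trdeg}(K^\flat/K)=\dim G/B.$$

Borel subgroups are conjugate, so $K^\flat$ is well defined up to isomorphism.

**Lemma 2.5.**

(a) *If $L$ is a $\mathcal Z$-field and $LN_K$ has a complete flag of submodules, then $K^\flat$ embeds in $L$ as a $\mathcal Z$-field over $K$.*

(b) *If the Levi factor of $\operatorname{Lie}G$ is $\mathfrak{sl}_2^{\,a}$, then $s=a$ and $F^B=K(w_1,\dots,w_s)$, where*
$$Z_i(w_b)=\alpha_{ib}+\beta_{ib}w_b+\gamma_{ib}w_b^2,\qquad \alpha_{ib},\beta_{ib},\gamma_{ib}\in K. \tag{1}$$
*The fixed fields of the parabolic subgroups containing $B$ are the fields $K(w_b:b\in S)$, for $S\subset\{1,\dots,s\}$.*

*Proof.* (a) Let $C'$ be the field of constants of $L$. After extending constants, the Galois group $H$ of $LN_K$ is a subgroup of $G(C')$. It is connected and triangular, so it lies in $gBg^{-1}$ for some $g\in G(C')$. The field $g(F^B)$ is fixed by $H$ and therefore lies in $L$.

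(b) Since $K$ is algebraically closed, the Picard–Vessiot torsor is trivial. Thus, in a suitable basis, a fundamental matrix $Y$ is a generic point of $G$ over $K$, and $Z_i(Y)=A_iY$ with $A_i\in K\otimes_C\operatorname{Lie}G$. The field $F^B$ is generated by the coordinates of the point $YB$ of $G/B=(\mathbb P^1)^a$. On each factor, $\operatorname{Lie}G$ acts by quadratic vector fields, which gives (1). The parabolic subgroups correspond to the projections onto sets of factors. ∎

## 3. $\mathcal C^\infty$-structures on the flag covering

We first prove a result on abstract Lie algebras and transfer it to coverings. We then show that coverings account for all integration by first-order equations.

### 3.1. Chains of subalgebras

In this subsection, $\mathfrak g$ is a Lie algebra over $C$ of arbitrary dimension.

**Definition 3.1.** A subalgebra is *accessible* if it is the last term of a finite chain of subalgebras
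$$\mathfrak g=\mathfrak h_0\supset\mathfrak h_1\supset\dots\supset\mathfrak h_\ell,\qquad \dim\mathfrak h_{j-1}/\mathfrak h_j=1. \tag{2}$$

Accessibility is preserved by intersecting with a subalgebra of $\mathfrak g$ and by passing to a quotient. Moreover, $\mathfrak h_\ell$ acts triangularly on $\mathfrak g/\mathfrak h_\ell$.

**Lemma 3.2.** *Let $\mathfrak m$ be a maximal subalgebra of codimension $m\ge2$ that contains an accessible subalgebra. Let $\mathfrak n$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak m$. Then $\mathfrak m/\mathfrak n$ acts faithfully on $\mathfrak g/\mathfrak m$, its Levi factor is $\mathfrak{sl}_2^{\,a}$ with $2a\le m$, and $\mathfrak g/\mathfrak n$ has a quotient isomorphic to $\mathfrak{sl}_2$.*

*Proof.* We may assume that $\mathfrak n=0$. Put $T=\mathfrak g/\mathfrak m$, and take a chain (2) with $\mathfrak h_\ell\subset\mathfrak m$.

*Step 1: a distinguished hyperplane.* Let $\mathfrak h$ be the last term of the chain with $\mathfrak h+\mathfrak m=\mathfrak g$, and let $\mathfrak h'$ be the next one. Then $\mathfrak h'+\mathfrak m$ is a hyperplane, defined by some $\xi\in T^*$, and $\mathfrak h\cap\mathfrak m\subset\mathfrak h'$.

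Let $\mathfrak d$ be the largest $\mathfrak m$-invariant subspace of this hyperplane. Since $\mathfrak d=\mathfrak m+(\mathfrak d\cap\mathfrak h')$, the $\mathfrak m$-invariant space $[\mathfrak d,\mathfrak d]$ lies in the hyperplane, and hence in $\mathfrak d$. Maximality gives $\mathfrak d=\mathfrak m$. Thus $\xi$ vanishes on no nonzero $\mathfrak m$-submodule of $T$. As $m\ge2$, the line $C\xi$ is not $\mathfrak m$-invariant.

*Step 2: $\mathfrak g$ is finite-dimensional.* Consider the usual filtration
$$\mathfrak m_0=\mathfrak m,\qquad \mathfrak m_{p+1}=\{X\in\mathfrak m_p:[\mathfrak g,X]\subset\mathfrak m_p\},$$
which satisfies $[\mathfrak m_p,\mathfrak m_q]\subset\mathfrak m_{p+q}$. The formula
$$\sigma_X(Y_0,\dots,Y_p)=[Y_0,[Y_1,\dots,[Y_p,X]\dots]]\bmod\mathfrak m$$
identifies $\mathfrak m_p/\mathfrak m_{p+1}$ with an $\mathfrak m$-submodule $V_p$ of $S^{p+1}T^*\otimes T$.

Since $\mathfrak h$ has finite codimension, there is $p\ge m$ with $\mathfrak m_p+\mathfrak h=\mathfrak m_{p+1}+\mathfrak h$. Every element of $V_p$ is then $\sigma_X$ for some $X\in\mathfrak m_p\cap\mathfrak h$. Its arguments can also be taken in $\mathfrak h$, and then $[Y_1,\dots,[Y_p,X]\dots]\in\mathfrak h\cap\mathfrak m\subset\mathfrak h'$. Hence the symmetric form $\xi\circ\sigma_X$ vanishes whenever $Y_0\in\mathfrak h'$. This means that
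$$\xi\circ\sigma\in C\,\xi^{p+1}\qquad\text{for all }\sigma\in V_p. \tag{3}$$

Suppose that $V_p\neq0$. The values of its elements span a nonzero submodule of $T$, so Step 1 gives $\sigma\in V_p$ with $\xi\circ\sigma\ne0$. Let $H$ be the identity component of the stabilizer of $V_p$ in $GL(T)$. Its Lie algebra contains the image of $\mathfrak m$, so the $H$-orbit of the line $C\xi$ is infinite.

Every $\eta\in H\xi$ satisfies (3), and $\eta\circ\sigma\neq0$ for general $\eta$. Choose $m+1$ pairwise nonproportional such forms. They satisfy a nontrivial linear relation. Composing it with $\sigma$ gives a nontrivial relation among their $(p+1)$th powers. This is impossible, because the $(p+1)$th powers of at most $p+2$ pairwise nonproportional linear forms are independent.

Therefore $V_p=0$. Then $\mathfrak m_p$ is an ideal, so it is zero, and $\dim\mathfrak g<\infty$.

*Step 3: the structure of $\mathfrak g$.* The algebra $\mathfrak h_\ell$ acts triangularly on $T$, with kernel inside the nilpotent algebra $\mathfrak m_1$. It is therefore solvable. The image of (2) in a simple quotient of $\mathfrak g$ thus contains a subalgebra of codimension one. By Lie's classification of actions on a line, that quotient is $\mathfrak{sl}_2$.

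Let $\mathfrak a,\mathfrak a'$ be commuting nonzero ideals, possibly equal. Maximality gives $\mathfrak m+\mathfrak a=\mathfrak m+\mathfrak a'=\mathfrak g$. Hence $\mathfrak m\cap\mathfrak a$ is an ideal, and so $\mathfrak g=\mathfrak m\oplus\mathfrak a$ as vector spaces. There are two cases.

- If $\mathfrak g$ is semisimple, then $\mathfrak g=\mathfrak{sl}_2^{\,b}$. Here $b\ge2$, because maximal subalgebras of $\mathfrak{sl}_2$ have codimension one. Any one factor, and also the sum of the others, is complementary to $\mathfrak m$. So $b=2$, $m=3$, and $\mathfrak m\cong\mathfrak{sl}_2$ acts on $T$ by the adjoint representation.
- Otherwise $\mathfrak g=\mathfrak m\ltimes\mathfrak a$ for an abelian ideal $\mathfrak a\cong T$. The action on $\mathfrak a$ is irreducible by maximality, and faithful because its kernel is an ideal. Thus $\mathfrak m$ is reductive, with derived algebra $\mathfrak{sl}_2^{\,a}$, and $\mathfrak a$ is a tensor product of $a$ nontrivial $\mathfrak{sl}_2$-modules. Hence $a\ge1$ and $m\ge2^a\ge2a$.

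The conclusions hold in both cases. ∎

**Proposition 3.3.** *Let $\mathfrak k$ be a subalgebra of codimension $c$ that contains an accessible subalgebra, and let $\bar{\mathfrak k}$ be its image in $\mathfrak{gl}(\mathfrak g/\mathfrak k)$.*

(a) *The Levi factor of $\bar{\mathfrak k}$ is a sum of at most $c/2$ copies of $\mathfrak{sl}_2$.*

(b) *If $\bar{\mathfrak k}$ is solvable, then $\mathfrak k$ is accessible.*

*Proof.* We use induction on $c$, the case $c=0$ being trivial. Let $\mathfrak m\supset\mathfrak k$ be a maximal subalgebra, of codimension $m$.

(a) By complete reducibility, a Levi subalgebra of $\bar{\mathfrak k}$ acts faithfully on $\mathfrak g/\mathfrak m\oplus\mathfrak m/\mathfrak k$. By Lemma 3.2 and induction, it embeds in $\mathfrak{sl}_2^{\,a}\oplus\mathfrak{sl}_2^{\,a'}$ with $2a\le m$ and $2a'\le c-m$, where $a=0$ if $m=1$. So each of its simple factors is $\mathfrak{sl}_2$, and there are at most $a+a'$ of them.

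(b) By induction, it suffices to find a subalgebra of codimension one that contains $\mathfrak k$. If $m=1$, take $\mathfrak m$. Otherwise, the faithfulness in Lemma 3.2 shows that the image of $\mathfrak k$ in $\mathfrak g/\mathfrak n$ is solvable. Its image in the quotient $\mathfrak{sl}_2$ then lies in a Borel subalgebra, and we take the preimage of that subalgebra. ∎

### 3.2. From coverings to subalgebras

Start from a covering with constants $C$. By repeatedly adjoining Picard–Vessiot fields and taking algebraic closures, we embed it in a $\mathcal Z$-field $U$ with constants $C$ over which every finite-dimensional module has a horizontal basis. Each adjunction involves only finitely many coefficients, so $U$ is the union of the coverings $L$ that it contains.

Put $R=C(x_1,\dots,x_r)$, so that $\Omega_{L/R}\cong N_L/L\Omega_C$. Let $\mathfrak c$ and $\mathfrak c_L$ be the spaces of horizontal elements of $\Omega_{U/R}$ and $U\Omega_{L/R}$. Then
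$$\Omega_{U/R}=U\otimes_C\mathfrak c,\qquad U\Omega_{L/R}=U\otimes_C\mathfrak c_L .$$

Let $\mathfrak g$ be the Lie algebra of $R$-derivations of $U$ that commute with the $Z_i$. An $R$-derivation commutes with the $Z_i$ exactly when its values on $\mathfrak c$ are constant. Hence $\mathfrak g=\operatorname{Hom}_C(\mathfrak c,C)$. The elements that vanish on $L$ form the subalgebra $\mathfrak g_L=\mathfrak c_L^\perp$, of codimension $\operatorname{trdeg}(L/R)$.

**Lemma 3.4.** *Let $L\subset U$ be a covering. Taking annihilators in $\mathfrak g$ gives a bijection from the integrable subspaces $W$ with $L\Omega_C\subset W\subset N_L$ onto the subalgebras containing $\mathfrak g_L$. The annihilator of $W$ has codimension $\dim W/L\Omega_C$. In particular, $L$ has a $\mathcal C^\infty$-structure if and only if $\mathfrak g_L$ is accessible.*

*Proof.* An integrable $W$ is a submodule, so $U(W/L\Omega_C)=U\otimes\mathfrak w$ for a subspace $\mathfrak w\subset\mathfrak c_L$. Its annihilator $\mathfrak w^\perp$ determines $W$ and has the stated codimension. It is a subalgebra by integrability.

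For surjectivity, note first that an element $a\in U$ killed by $\mathfrak g_L$ has $da\in U\otimes\mathfrak c_L$, and so lies in $L$.

Let $\mathfrak h=\mathfrak w^\perp$ be a subalgebra containing $\mathfrak g_L$. The Lie derivative along $X\in\mathfrak g_L$ preserves $\mathfrak w$, and hence $U\otimes\mathfrak w$. In a basis of $\Omega_{L/R}$ it acts by differentiating coefficients. It therefore kills the reduced echelon basis of $U\otimes\mathfrak w$, whose coefficients must then lie in $L$. Thus $U\otimes\mathfrak w=U(W/L\Omega_C)$ for some $W\subset N_L$.

The $Z_i$ and $\mathfrak h$ span a Lie algebra of derivations annihilating $W$, and their restrictions span the whole annihilator of $W$ in $\operatorname{Hom}_L(\Omega_L,U)$. So $d\omega$ vanishes on this annihilator for each $\omega\in W$, and $W$ is integrable.

Finally, a $\mathcal C^\infty$-structure gives a chain (2) after $L\Omega_C$ is added to each term of its flag. Conversely, a chain gives a flag starting at $L\Omega_C$. We complete it with the differentials of a transcendence basis of $C$ over $\mathbb C$. ∎

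**Proposition 3.5.** *If some covering has a $\mathcal C^\infty$-structure, then the Levi factor of $\operatorname{Lie}G$ is $\mathfrak{sl}_2^{\,s}$ with $2s\le k$, and $K^\flat$ has a $\mathcal C^\infty$-structure.*

*Proof.* By Lemma 2.3 we may take such a covering $L$ with constants $C$. Construct $U\supset L$ as above, and regard $F$ as a subfield of $U$. Then $\mathfrak g_K$ has codimension at most $k$ and contains the accessible subalgebra $\mathfrak g_L$.

An element of $\mathfrak g_K$ sends a fundamental matrix of $N_K$ to its product with a constant matrix. Restriction to $F$ therefore defines a homomorphism
$$\rho:\mathfrak g_K\to\operatorname{Lie}G .$$
Its kernel $\mathfrak g_{F^{\rm alg}}$ has codimension $\dim G$ in $\mathfrak g_K$, so $\rho$ is onto. The same dimension count gives, for each closed subgroup $H\subset G$,
$$\rho^{-1}(\operatorname{Lie}H)=\mathfrak g_{(F^H)^{\rm alg}} . \tag{4}$$

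The horizontal elements of $FN_K$ form a faithful $G$-module. Its quotient by the trivial submodule $\Omega_C$ is $\mathfrak c_K=(\mathfrak g/\mathfrak g_K)^*$. So $\mathfrak g_K$ acts on $\mathfrak g/\mathfrak g_K$ through $\rho$, and the action of $\operatorname{Lie}G$ has abelian kernel. The first assertion follows from Proposition 3.3(a) and Lemma 2.5(b).

The algebra $\mathfrak g_L$ acts triangularly on $\mathfrak g/\mathfrak g_K$. Hence $\rho(\mathfrak g_L)$ is solvable, and we can choose $B$ with $\rho(\mathfrak g_L)\subset\operatorname{Lie}B$. By (4), $\mathfrak b=\rho^{-1}(\operatorname{Lie}B)$ equals $\mathfrak g_{K^\flat}$. It contains $\mathfrak g_L$, and it acts on both $\mathfrak g/\mathfrak g_K$ and $\mathfrak g_K/\mathfrak b$ through $\operatorname{Lie}B$. Its image in $\mathfrak{gl}(\mathfrak g/\mathfrak b)$ is therefore solvable. By Proposition 3.3(b), $\mathfrak b$ is accessible, and Lemma 3.4 applies. ∎

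### 3.3. Integrability by first-order equations

An integration procedure may use equations unrelated to $\mathcal Z$, with coefficients built from transcendental functions found at earlier stages. We now allow such procedures.

Let $E\supset K$ be an algebraically closed field with commuting derivations $\partial_1,\dots,\partial_n$ that extend the partial derivatives. It is in particular a $\mathcal Z$-field. Put $\mathfrak X_E=\bigoplus_i E\partial_i$. We say that a subspace $\mathcal D\subset\mathfrak X_E$ of codimension $m\ge0$ has a *$\mathcal C^\infty$-structure over $E$* if there is a chain of involutive subspaces
$$\mathfrak X_E=\mathcal D_0\supset\mathcal D_1\supset\dots\supset\mathcal D_m=\mathcal D,\qquad\operatorname{codim}\mathcal D_j=j. \tag{5}$$

**Definition 3.6.** Let $E'$ be the algebraic closure of the field generated over $E$ by an element $y$ and all its partial derivatives. The extension $E\subset E'$ is a *first-order step* if, for some $\mathcal D$ as in (5):

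1. $Y(y)$ is algebraic over $E(y)$ for each $Y\in\mathcal D$; and
2. either $\mathcal Z\subset\mathcal D$, or $y$ is a *general* solution. The latter means that, for each $p\ge0$, its derivatives of order at most $p$ have the largest transcendence degree over $E$ that condition 1 permits, namely $\binom{m+p}{p}$.

The distribution $\mathcal Z$ is *integrable by first-order equations* if some finite tower of such steps over $K$ contains $k$ first integrals of $\mathcal Z$ with independent gradients.

**Remark.**

(a) The case $m=0$ includes quadratures, exponentials and every particular solution of an equation $dy=\sum f_i\,dx_i$ with $f_i\in E(y)^{\rm alg}$.

(b) The definition includes the general first integral of any completely integrable Pfaffian equation over $E$, also when the equation is posed on the level sets of known functions. It includes each stage of the procedure of [1] for $\mathcal Z$, with any choice of first integrals.

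(c) Condition 2 cannot be dropped. Otherwise any function of $x_1$ would be admitted as a first integral of $dx_1\equiv0$, and every linear ODE would be integrable by definition.

For a module $M$ over a $\mathcal Z$-field $L$, let $M^f$ be the sum of its finite-dimensional submodules. Then $(M/M^f)^f=0$. Indeed, the derivatives of a lifted basis of a finite-dimensional submodule of $M/M^f$ involve only finitely many elements of $M^f$, so that basis already lies in $M^f$.

Let $P_L\subset N_L$ be the sum of the spans of all triangular sequences. Such sequences can be concatenated, with redundant terms deleted. Hence any finite subset of $P_L$ lies in the span of a single one.

**Lemma 3.7.**

(a) *If $L\subset L'$ are $\mathcal Z$-fields, then $(L'M)^f=L'M^f$.*

(b) *Let $W\subset W'\subset N_L$ be integrable subspaces, possibly of infinite dimension, with $\dim W'/W\le1$. If $W^f\subset P_L$, then $W'^f\subset P_L$.*

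*Proof.* Let $M'$ be another module and $N\subset M\otimes M'$ a finite-dimensional submodule. Let $M_0\subset M$ be the smallest subspace with $N\subset M_0\otimes M'$, which is finite-dimensional. Each $Z_i$ induces an $L$-linear map $\varphi:M_0\to M/M_0$, and $\varphi\otimes1$ kills $N$. Minimality gives $\varphi=0$, so $M_0\subset M^f$. It follows that $(\Lambda^2M)^f\subset\Lambda^2(M^f)$. The same argument, with $M'=L'$ and $N$ finite-dimensional over $L'$, proves (a).

For (b), put $Q=\Omega_L/W'^f$. Exterior differentiation induces a morphism of modules $W'^f\to\Lambda^2Q$, whose image therefore lies in $\Lambda^2(Q^f)$. This image vanishes in $\Lambda^2(\Omega_L/W')$, because $W'$ is integrable. But $Q^f\to\Omega_L/W'$ is injective, since its kernel is $(W'/W'^f)^f=0$. So the image is zero, which means that $W'^f$ is integrable.

If $\theta\in W'^f\setminus W$, then $W'^f=W^f\oplus L\theta$. Thus $d\theta$ vanishes modulo $\theta$ and finitely many elements of $P_L$. Take a triangular sequence whose span contains these elements. Either its span contains $\theta$, or appending $\theta$ gives another triangular sequence. ∎

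We can now prove the main result.

**Theorem 3.8.** *Let $\mathcal Z$ be an involutive distribution of corank $k$ with algebraic coefficients. The following conditions are equivalent:*

(a) *$\mathcal Z$ is integrable by first-order equations;*

(b) *some covering of $\mathcal Z$ has a $\mathcal C^\infty$-structure;*

(c) *the flag covering $K^\flat$ has a $\mathcal C^\infty$-structure.*

*When they hold, $K^\flat$ is defined by the uncoupled Riccati equations (1) in $s\le k/2$ unknowns, and it embeds in every covering as in (b). The integral manifolds of $\mathcal Z$ can then be found by solving successively*
$$k+s\le\lfloor 3k/2\rfloor$$
*completely integrable Pfaffian equations, and no covering has a $\mathcal C^\infty$-structure of length less than $k+s$.*

*Proof.* Proposition 3.5 gives (b) ⇒ (c). With Lemma 2.5(b), it also gives the Riccati form and the bound on $s$. If a covering $L$ has a $\mathcal C^\infty$-structure, then $N_L$ has a complete flag of submodules, and so does its submodule $LN_K$. By Lemma 2.5(a), $K^\flat$ embeds in $L$, so the length is at least $k+s$. It remains to prove (a) ⇒ (b) and (c) ⇒ (a).

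*(a) ⇒ (b).* For a field $E$ of the tower, let $\Theta_E\subset N_E$ consist of the forms that annihilate all the $\partial_i$. It is integrable, and
$$\Omega_E=\Theta_E\oplus E\Omega_K \tag{6}$$
is a decomposition into submodules. We prove by induction along the tower that
$$\Theta_E^f\subset P_E. \tag{7}$$
This holds for $K$, because $\Theta_K=0$. Consider a step $E\subset E'$, with data $y$ and (5). By induction and Lemma 3.7(a), $(E'\Theta_E)^f\subset P_{E'}$.

The space $\mathfrak X_E$ acts by Lie derivatives on
$$M=\Omega_{E'/E}\cong\Theta_{E'}/E'\Theta_E .$$
Let $M_p$ be spanned by the differentials of the derivatives of $y$ of order at most $p$. By condition 1, $\mathcal D$ preserves $M_0=E'dy$. So the graded space $\operatorname{gr}M$, which is generated by $dy$ over the symmetric algebra of $\mathfrak X_{E'}$, is a quotient of the polynomial ring $S(\mathfrak X_{E'}/E'\mathcal D)$. In particular, $\mathcal D$ preserves each $M_p$.

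*Case 1: some $Z_i\notin\mathcal D$.* Then $y$ is general, so $\operatorname{gr}M$ is the whole polynomial ring. On it, $Z_i$ acts as multiplication by a nonzero linear element. Thus $Z_i$ raises the order of every nonzero element of $M$, and $M^f=0$. Hence $\Theta_{E'}^f=(E'\Theta_E)^f\subset P_{E'}$.

*Case 2: $\mathcal Z\subset\mathcal D$.* Choose $X_j\in\mathcal D_{j-1}\setminus\mathcal D_j$. List the elements $X_1^{\alpha_1}\cdots X_m^{\alpha_m}y$ as $y_1,y_2,\dots$, first by increasing total order and then lexicographically in $\alpha$. The differentials of those of order at most $p$ span $M_p$.

For $Y\in\mathcal D$, the bracket $[Y,X_j]$ lies in the span of $\mathcal D$ and $X_j,\dots,X_m$. Commuting $Y$ past the $X_j$ therefore shows that, in $M$, the form $d(Yy_q)$ is a combination of $dy_1,\dots,dy_q$. Hence each field $E_q=E(y_1,\dots,y_q)^{\rm alg}$ is stable under $\mathcal D$. The union of these fields is $E'$.

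Now take the annihilators of $\mathcal D_0,\dots,\mathcal D_m$ in $\Omega_E$, followed by the annihilators of $\mathcal D$ in $\Omega_{E_1},\Omega_{E_2},\dots$, and extend scalars to $E'$. We obtain an increasing chain of integrable subspaces of $N_{E'}$, with successive quotients of dimension at most one. It starts at $E'\Theta_E$, and its union contains $\Theta_{E'}$. Applying Lemma 3.7(b) along the chain gives $\Theta_{E'}^f\subset P_{E'}$. This proves (7).

Let $I$ be a first integral of $\mathcal Z$ in the last field $E$. The form $dI$ is closed and lies in $N_E$, so it belongs to $P_E$. It is horizontal, and so is its component in $\Theta_E$ under (6). That component belongs to $P_E$ by (7). Hence the other component, $\sum_i\partial_i(I)\,dx_i$, also belongs to $P_E$.

The gradients of $k$ independent first integrals span $EN_K$. So $N_K\subset P_E$, and Lemma 2.3 gives (b).

*(c) ⇒ (a).* We use the notation of the proof of Proposition 3.5. Let $W_1\subset\dots\subset W_{k+s}$ be the flag on $K^\flat$ obtained from a chain (2) that ends at $\mathfrak b$.

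Each term of that chain meets $\mathfrak g_K$ in the preimage of a parabolic subalgebra. By (4) and Lemmas 2.5(b) and 3.4, there are thus increasing sets $S_j\subset\{1,\dots,s\}$ such that $W_j$ is defined over $K_j=K(w_b:b\in S_j)^{\rm alg}$ and projects onto $\Omega_{K_j/K}$. For the initial terms, which lie in the span of $\Omega_C$, we take $S_j=\emptyset$. Let $J$ be the set of the $s$ indices at which $S_j$ gains an element.

Near a general point, choose holomorphic functions $I_j(x,w)$ such that $dI_1,\dots,dI_j$ span $W_j$. The differentials of the $I_j$ with $j\in J$ are independent in the $w$-directions. Their common level set through the point is therefore a graph $w=w(x)$, tangent to the lifted $Z_i$. The other $k$ functions restrict on it to independent first integrals of $\mathcal Z$.

Let $\mathcal D_j\supset\mathcal Z$ be the kernel of the restriction of $W_j$ to this graph, and let $\mathcal D_0$ be the whole tangent distribution. Each $\mathcal D_j$ is involutive, has codimension at most one in $\mathcal D_{j-1}$, and has coefficients algebraic over $K(w_b(x):b\in S_j)$.

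If $j\in J$ and $b$ is the new element of $S_j$, then $\mathcal D_j=\mathcal D_{j-1}$, and $W_j$ contains a form $dw_b-\sum f_i\,dx_i$ with $f_i\in K_j$. So adjoining $w_b(x)$ is a first-order step with $\mathcal D=\mathcal D_{j-1}$. After these $s$ steps, $\mathcal Z$ has a $\mathcal C^\infty$-structure over the field obtained. Each of the $k$ first integrals can then be adjoined by a step with $\mathcal D=\mathcal Z$. ∎

The theorem also identifies the exact scope of the method without coverings. Call $E$ *Liouvillian* if it is reached from $K$ by finitely many extensions $E_0\subset E_0(y)^{\rm alg}$ in which all the $\partial_iy$, or all the $\partial_iy/y$, lie in $E_0$.

**Corollary 3.9.** *The following conditions are equivalent:*

(a) *$\mathcal Z$ has a $\mathcal C^\infty$-structure with algebraic coefficients;*

(b) *$\mathcal Z$ has a $\mathcal C^\infty$-structure over a Liouvillian field;*

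(c) *$\mathcal Z$ is integrable by first-order equations and its variational group is solvable.*

*Proof.* The group $G$ is solvable exactly when $K^\flat=K$, so (a) ⇔ (c) by Theorem 3.8. Clearly (a) ⇒ (b).

Assume (b), with field $E$. Liouvillian extensions are first-order steps, so (7) holds. Applying Lemma 3.7(b) to the annihilators of the chain (5) for $\mathcal Z$ gives $N_K\subset N_E^f\subset P_E$. By Lemma 2.3 and Theorem 3.8, $\mathcal Z$ is integrable by first-order equations.

The same chain gives a complete flag of submodules of $EN_K$, so the Galois group over $E$ is solvable. With respect to the $Z_i$, each Liouvillian extension is, up to algebraic closure, either an extension by constants or a Picard–Vessiot extension with commutative group. Apart from a change of constants, it thus replaces the connected Galois group by a normal subgroup with commutative quotient, followed by passage to the identity component. Hence $G$ is solvable. ∎

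## 4. Flag coverings and differential equations

### 4.1. ODEs: general case

An ODE $u_k=\phi(x,u,u_1,\dots,u_{k-1})$ with $\phi$ algebraic corresponds to the distribution of corank $k$ spanned by
$$A=\partial_x+u_1\partial_u+\dots+\phi\,\partial_{u_{k-1}}.$$
Its variational group is the Galois group over $(K,A)$ of the linearized equation. Theorem 3.8 takes the following form.

**Theorem 4.1.** *An algebraic ODE of order $k$ is integrable by first-order equations if and only if it acquires an algebraic $\mathcal C^\infty$-structure after at most $\lfloor k/2\rfloor$ equations*
$$w_b'=\alpha_b+\beta_bw_b+\gamma_bw_b^2$$
*are appended, with coefficients algebraic in $x,u,\dots,u_{k-1}$.*

### 4.2. Second-order ODEs

For $u_2=\phi(x,u,u_1)$, let $\theta$ be the column with entries $\theta_1=du-u_1dx$ and $\theta_2=du_1-\phi\,dx$. The form $\theta_1$ is never Frobenius integrable. As in [1], the form $\theta_2-\lambda\theta_1$ is Frobenius integrable exactly when $\lambda$ satisfies the determining equation of $\lambda$-symmetries,
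$$A(\lambda)+\lambda^2=\phi_u+\lambda\phi_{u_1}. \tag{8}$$

**Proposition 4.2.** *An algebraic second-order ODE is integrable by first-order equations if and only if (8) has an algebraic solution, or there is a $2\times2$ matrix $\Gamma$ of algebraic 1-forms such that*
$$d\theta=-\Gamma\wedge\theta,\qquad d\Gamma=-\Gamma\wedge\Gamma. \tag{9}$$

*Proof.* An algebraic solution of (8) gives the structure $\langle\theta_2-\lambda\theta_1,\theta_1\rangle$. Given (9), put
$$\omega_1=dw-\Gamma_{21}-w(\Gamma_{11}-\Gamma_{22})+w^2\Gamma_{12},\qquad\omega_2=w\theta_1+\theta_2,$$
and extend $A$ to $w$ by $A\,\lrcorner\,\omega_1=0$. From (9) we obtain
$$d\omega_1=\omega_1\wedge(2w\Gamma_{12}-\Gamma_{11}+\Gamma_{22}),\qquad d\omega_2=\omega_1\wedge\theta_1-(w\Gamma_{12}+\Gamma_{22})\wedge\omega_2 .$$
So $\langle\omega_1,\omega_2,\theta_1\rangle$ is a $\mathcal C^\infty$-structure on a covering.

Conversely, suppose that the equation is integrable and that (8) has no algebraic solution. Then $C=\mathbb C$, and $\mathfrak g_K$ is maximal of codimension two by Lemma 3.4. Step 3 of Lemma 3.2 gives a homomorphism
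$$(\gamma,\tau):\mathfrak g\to\mathfrak{gl}_2\ltimes\mathbb C^2,\qquad\ker\tau=\mathfrak g_K.$$
Its kernel contains $\mathfrak g_{F^{\rm alg}}$, so its components are horizontal forms in $N_U$. They satisfy $d\tau=-\gamma\wedge\tau$ and $d\gamma=-\gamma\wedge\gamma$.

Write $\theta=Y\tau$ with $Y\in GL_2(U)$. Then $\Gamma=Y\gamma Y^{-1}-dY\,Y^{-1}$ satisfies (9). For $X\in\mathfrak g_K$, contracting the first equation gives $X\,\lrcorner\,\Gamma=0$, and the second then gives $\mathcal L_X\Gamma=0$. So the entries of $\Gamma$ lie in $U\Omega_K$ and have coefficients killed by $\mathfrak g_K$. These coefficients therefore lie in $K$. ∎

**Example 4.3.** For $u_2=xu+1$, equations (9) hold with $\Gamma_{12}=-dx$, $\Gamma_{21}=-x\,dx$ and $\Gamma_{11}=\Gamma_{22}=0$. Adjoin a variable $\lambda$ with $\lambda'=x-\lambda^2$, and put $z=u_1-\lambda u$. Then
$$d\lambda-(x-\lambda^2)\,dx,\qquad dz-(1-\lambda z)\,dx,\qquad du-(\lambda u+z)\,dx \tag{10}$$
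is a $\mathcal C^\infty$-structure of length three. The next proof shows that the variational group is $SL_2$. By Corollary 3.9, the equation itself has no Liouvillian $\mathcal C^\infty$-structure.

### 4.3. Systems of ODEs: optimality of the bound

**Proposition 4.4.** *For each $k\ge1$ there is an ODE of order $k$ with rational coefficients for which the least length of a $\mathcal C^\infty$-structure on a covering is $\lfloor3k/2\rfloor$.*

*Proof.* Put $q=\lfloor k/2\rfloor$ and consider the system
$$y_j''=(x-j)\,y_j+1,\qquad 0\le j<q, \tag{11}$$
together with $v'=0$ if $k$ is odd. Using (10) for each equation, with $x-j$ in place of $x$, gives a structure of length $k+q$. By Theorem 3.8, it suffices to prove that $G=SL_2^q$. The variable $v$ only enlarges the field of constants, so we omit it.

Each homogeneous equation is an Airy equation, with Galois group $SL_2$ over $\mathbb C(x)$ [8]. Let $V_j$ be its solution space. If the joint group were smaller than $SL_2^q$, Goursat's lemma for its Lie algebra would make two of the symmetric squares isomorphic over $\mathbb C(x)^{\rm alg}$. But the nonzero exponential parts at infinity of the $j$th symmetric square are $\pm(\frac43x^{3/2}-2jx^{1/2})$, and these determine $j$. So the joint group is $SL_2^q$.

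The Galois group of (11) over $\mathbb C(x)$ is a subgroup of $\prod_j(SL_2\ltimes V_j)$ that maps onto $SL_2^q$. Its translations form a submodule of $\bigoplus V_j$, and hence a sum of some of the $V_j$. If $V_j$ were missing, the group would act on the affine solution space of the $j$th equation through a reductive quotient, and would fix a solution. That solution would be rational and entire, hence a polynomial, which is impossible by comparing degrees.

So the group is the whole product, and the stabilizer of a solution is a copy of $SL_2^q$ of codimension $2q$. The functions $y_j,y_j'$ are therefore algebraically independent over $\mathbb C(x)$. They generate the field of rational functions on the phase space, with $d/dx$ acting as the vector field of (11). Over this field the homogeneous system, which is the variational equation, has group $SL_2^q$. This group is connected, so it does not change over the algebraic closure.

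Finally, a cyclic vector for the homogeneous system, including $v$ when present, gives an invertible affine change of the dependent variables over $\mathbb C(x)$. It transforms the system into a scalar equation of order $k$. ∎

## 5. Discussion and related approaches

Several of the tools above have established origins. Catalano Ferraioli and Morando [10] looked for solvable structures on coverings of an ODE. The use of flag varieties to generalize the Riccati equation goes back to Kolchin's theory; see [9, 11]. The filtration in Lemma 3.2 is the standard one for primitive Lie algebras [12], and the two cases in its Step 3 follow Morozov's analysis of primitive groups [13]. The algebra $\mathfrak g$ of Section 3.2 is an infinitesimal counterpart of the nonlinear Galois objects of Malgrange [14] and Umemura [15], although no theorem from those theories is used.

The closest earlier results compare with ours as follows.

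1. The papers [1, 4, 5, 6] integrate a distribution once a $\mathcal C^\infty$-structure is known, and they apply to smooth data. For algebraic data, Theorem 3.8 treats a strictly larger class of distributions and proves that no tower of first-order steps enlarges that class.

2. Singer's theorem [7] and its higher-dimensional versions by Casale [16], by Aziz, Christopher, Pantazi and Walcher [17], and by Kumbhakar, Sahu and Srinivasan [18] concern Liouvillian first integrals. Here the steps may be arbitrary nonlinear first-order equations.

3. Casale [19] defined reducibility of a foliation of codimension two through towers of first integrals, and Definition 3.6 follows that idea. His towers also admit linear equations of any order. Integrable 1-forms and transverse affine structures, the two alternatives of Proposition 4.2, already occur in his analysis of foliations defined by a closed 2-form. Casale and Weil [20] obtain obstructions to reducibility from variational equations along a particular solution, and [21] gives obstructions to algebraic flags for Painlevé equations. Our result is an equivalence in every corank, and it identifies the smallest covering on which a complete flag exists.

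4. The role of $\mathfrak{sl}_2$ is familiar from Singer's work on solving linear equations by second-order ones [22]. Freitag, Jimenez and Nagloo [23] characterize, by their Galois group, the equations internal to the constants that have a generic Pfaffian solution. Theorem 3.8 assumes neither linearity nor internality, and it gives the exact number of auxiliary variables.

To our knowledge, the criterion in terms of the flag covering, the minimality of this covering, and the sharp bound $\lfloor3k/2\rfloor$ are new.

## 6. Final remarks

For distributions with algebraic coefficients, the $\mathcal C^\infty$-structure method becomes complete once at most $k/2$ Riccati equations are added. These equations are determined by a linear problem, the variational equation. Allowing further auxiliary equations, of any nonlinear first-order type, does not make more distributions integrable.

The results do not provide a decision algorithm. Finding the structure on the flag covering still requires algebraic solutions of its determining equations, and we have given no bound on their degrees. The proofs also use the algebraic nature of the coefficients of $\mathcal Z$, and other fields of coefficients would need a separate treatment.
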